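\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\let\cal=\mathcal
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Consistent kernels and sweeping on quasiclosed sets]{Consistent kernels and sweeping\\ on quasiclosed sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Fuglede's theorem (2016) on balayage (sweeping) of a positive Radon measure $\omega$, of finite or infinite energy, onto a quasiclosed subset $A$ of a locally compact space $X$. The kernel $G$ is perfect and satisfies the $\omega$-domination principle, and $1_AG\omega$ has finite upper energy capacity. The proof rests on one inequality for the Gauss integral. It uses neither dual capacity nor quasicontinuity of potentials, and it shows that the countability and regularity assumptions of the original theorem can all be omitted.
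\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

The idea of obtaining a swept measure from an extremal problem goes back to Gauss. It was made rigorous by Frostman \cite{Fr}, and H.~Cartan \cite{Ca1,Ca2} recast it for the Newtonian kernel in terms of the energy norm. Fuglede \cite{Fu1} (1960) singled out the \textit{consistent} kernels on a locally compact space as a setting for Cartan's methods. Building on his theories of quasitopology \cite{Fu3} and of capacity as a functional \cite{Fu4}, he later obtained a theorem on balayage of a measure of possibly infinite energy on a quasiclosed set \cite[Theorem 4.12]{Fu5} (2016). Zorii has since developed inner balayage for measures of finite energy \cite{Z1}. Under an additional maximum principle she also treats bounded measures whose potential is bounded on the given set and continuous on its compact subsets \cite{Z2,Z3}; see \cite{Z4} for pseudobalayage. She passes to outer balayage on Borel sets by a capacitability theorem. These results do not contain Fuglede's theorem, of which we give a short proof here.

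Let $G$ be a perfect kernel on a locally compact space $X$, and let $\omega$ be a measure for which $G$ satisfies the $\omega$-domination principle. Let $A$ be a quasiclosed set such that $f:=1_AG\omega$ has finite upper energy capacity $c^*(f)$. (All terms are defined below.) The theorem says that exactly one measure $\omega^A$ of finite energy carried by $A$ satisfies
\[
G\omega^A=G\omega\text{ \ q.e.\ on }A,\qquad G\omega^A\le G\omega\text{ \ on }X,
\]
and that $\omega^A$ solves three extremal problems whose values are given by $c^*(f)$. For $\omega$ of infinite energy, three more assumptions are made in \cite{Fu5}: $X$ is countable at infinity; $G$ is strongly regular (which includes the continuity principle and finite continuity off the diagonal); and $G(x,x)=+\infty$ at every point of strong undulation. Theorem \ref{main} below has all the conclusions of that theorem and none of these three assumptions.

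The difficulty is that the Gauss method applies to the class $\cal H_0^*$ of functions which can be approximated in capacity by upper semicontinuous functions of compact support, whereas $G\omega$ is only lower semicontinuous. In \cite{Fu5} the relation $f\in\cal H_0^*$ is reached in two steps. A theory of dual capacity, based on a convergence theorem for potentials, provides a majorant of $f$ in $\cal H_0^*$. Quasicontinuity of $G\omega$ is then derived from theorems of Choquet \cite{Ch} and Ohtsuka \cite{O} on regular kernels, through a comparison of two capacities. We need neither step.

In Section \ref{sec2} we prove the inequality
\[
\bigl[c^*\bigl((f-G\mu)^+\bigr)\bigr]^2\le c^*(f)^2-\int(2f-G\mu)\,d\mu
\]
(Lemma \ref{key}). It says that if $\mu$ nearly maximizes the Gauss integral, then $G\mu$ nearly majorizes $f$. An exact maximizer is therefore a capacitary measure (Theorem \ref{gauss}).

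In Section \ref{sec3} we apply the same inequality to a lower semicontinuous function $g$ with $1_AG\omega\le g\le G\omega$, taking for $\mu$ the capacitary measure of a continuous minorant of $g$. The inequality shows that $G\mu$ nearly majorizes $g$, and the domination principle shows that $G\mu\le G\omega$. Thus $G\omega$ is approximated on $A$ by potentials of finite energy, and this gives $1_AG\omega\in\cal H_0^*$ (Lemma \ref{approx}). The theorem follows by completing a square.

The domination principle is essential for this. Without it, $G\omega$ need not be quasicontinuous and the Gauss integral need not have a maximum, even under the three assumptions above (Example \ref{ex}). The example exhibits a gap in the proof in \cite{Fu5} for measures of noncompact support, which the present proof closes.

\section{Gauss variation and upper capacity}\label{sec2}

\subsection{Definitions and preliminaries.}
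Throughout, $X$ is a nonvoid locally compact Hausdorff space, and $G:X\times X\to[0,+\infty]$ is symmetric and lower semicontinuous (l.s.c.), with $G(x,x)>0$ for all $x$. Measures are positive Radon measures, and $\nu(f)$ denotes the upper integral of a function $f:X\to[0,+\infty]$. We agree that $0\cdot\infty=0$, and that $(a-b)^+=0$ whenever $a\le b\le+\infty$. Put
\[
G\mu(x)=\int G(x,y)\,d\mu(y),\quad
\langle\mu,\nu\rangle=\nu(G\mu)=\mu(G\nu),\quad
\|\mu\|=\langle\mu,\mu\rangle^{1/2}.
\]
Let $\cal E^+$ be the set of measures with $\|\mu\|<+\infty$, let $\cal E_1^+$ be the set of those with $\|\mu\|\le1$, and let $\cal E^+(A)$ consist of the members of $\cal E^+$ carried by $A$.

We take for granted only basic integration theory \cite{Bo}, including the facts that $G\mu$ is l.s.c.\ and that $\mu\mapsto\|\mu\|$ is vaguely l.s.c. Each point has an open neighborhood $W$ with $G\ge\eta>0$ on $W\times W$, and then $\eta\,\nu(W)^2\le\|\nu\|^2$. Hence $\|\nu\|>0$ for $\nu\ne0$, and $\cal E_1^+$ is \textit{vaguely compact}, being vaguely bounded and closed. For $\nu\in\cal E^+$ the open sets $\{G\nu>1/n\}$ have finite measure and cover $\supp\nu$, so there is no need to distinguish between negligible and locally negligible sets.

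Denote by $\cal G$ the class of l.s.c.\ functions $X\to[0,+\infty]$, by $\cal H_0$ the class of upper semicontinuous (u.s.c.) functions $X\to[0,+\infty[$ of compact support, and by $\cal C_0^+$ their intersection. The \textit{energy capacity} of $g\in\cal G$ is
\begin{equation}\label{cap}
c(g)=\sup_{\nu\in\cal E_1^+}\nu(g)=\sup\,\{c(\phi):\ \phi\in\cal C_0^+,\ \phi\le g\},
\end{equation}
the second equality coming from an interchange of suprema. The \textit{upper capacity} of any $f:X\to[0,+\infty]$ is
\[
c^*(f)=\inf\,\{c(g):\ g\in\cal G,\ g\ge f\},
\]
and $c^*(E):=c^*(1_E)$ for a set $E$. The functional $c^*$ is increasing and positively homogeneous, agrees with $c$ on $\cal G$, and is finite on $\cal H_0$. It is countably subadditive because $\cal G$ is closed under countable sums. By homogeneity,
\begin{equation}\label{basic}
\nu(f)\le c^*(f)\,\|\nu\|\qquad(\nu\in\cal E^+).
\end{equation}
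A property holds \textit{quasi-everywhere} (q.e.) if the set $E$ where it fails has $c^*(E)=0$. By \eqref{basic} it then holds $\nu$-a.e.\ for every $\nu\in\cal E^+$. Since $1_{\{f>0\}}\le f+f+\cdots$, the relation $c^*(f)=0$ implies $f=0$ q.e.

We write $f\in\cal H_0^*$ if for every $\eps>0$ there is $h\in\cal H_0$ with $h\le f$ and $c^*(f-h)<\eps$. Such an $f$ has $c^*(f)<+\infty$, and by \eqref{basic} it is integrable for every $\nu\in\cal E^+$.

A set $A$ is \textit{quasiclosed} if $\inf_Fc^*(A\bigtriangleup F)=0$, where $F$ ranges over the closed sets \cite[Definition 2.1]{Fu3}. In that case
\begin{equation}\label{qc}
\text{there are open sets $V$ with $A\setminus V$ closed and $c^*(V)$ arbitrarily small.}
\end{equation}
Indeed, if $g\in\cal G$ majorizes $1_{A\bigtriangleup F}$, then $V=\{g>1/2\}$ satisfies $A\setminus V=F\setminus V$ and $c^*(V)\le2c(g)$.

\begin{definition}[{\cite[Definition 3.4 and Section 4.3]{Fu5}}]\label{cons}
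The kernel $G$ is \textit{consistent} if $G\lambda\in\cal H_0^*$ for every $\lambda\in\cal E^+$. It is \textit{perfect} if, in addition, it is strictly positive definite, so that $\langle\cdot,\cdot\rangle$ extends to an inner product on $\cal E^+-\cal E^+$.
\end{definition}

For a consistent kernel, $\langle\mu,\nu\rangle$ is finite for $\mu,\nu\in\cal E^+$ by \eqref{basic}, so $\cal E^+$ is a convex cone.

\begin{remark}\label{other}
Two other forms of Definition \ref{cons} are in use, and they are known to be equivalent to it \cite{Fu2,Fu4}. For completeness we check that each implies the form above.

Suppose first that $\nu\mapsto\langle\lambda,\nu\rangle$ is finite and vaguely continuous on $\cal E_1^+$ for each $\lambda\in\cal E^+$. As $\phi\in\cal C_0^+$ increases to $G\lambda$, the continuous functions $\nu\mapsto\nu(G\lambda-\phi)$ decrease to $0$ on $\cal E_1^+$. By Dini's theorem $c(G\lambda-\phi)\to0$, so $G\lambda\in\cal H_0^*$.

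Suppose next that $G$ is strictly positive definite, that $\cal E^+$ is complete in the energy norm, and that norm convergence in $\cal E^+$ implies vague convergence. Then $\cal E_1^+$ is a weakly compact convex set in a Hilbert space. The functions $\nu\mapsto\nu(\phi)$, $\phi\in\cal C_0^+$, are affine and norm continuous on it, hence weakly continuous. By compactness the weak and the vague topology coincide on $\cal E_1^+$, and we are in the first case.
\end{remark}

\subsection{An inequality for the Gauss integral.}
The \textit{Gauss integral} of $f$ at $\mu\in\cal E^+$ is $2\mu(f)-\|\mu\|^2$. If $c^*(f)<+\infty$, then \eqref{basic} gives
\begin{equation}\label{upper}
2\mu(f)-\|\mu\|^2\le2c^*(f)\|\mu\|-\|\mu\|^2\le c^*(f)^2.
\end{equation}
This estimate can be sharpened by applying it to perturbations of $\mu$.

\begin{lemma}\label{key}
Let $G$ be consistent. For any $f:X\to[0,+\infty]$ with $c^*(f)<+\infty$ and any $\mu\in\cal E^+$,
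\begin{equation}\label{ineq}
\bigl[c^*\bigl((f-G\mu)^+\bigr)\bigr]^2\le c^*(f)^2-\bigl(2\mu(f)-\|\mu\|^2\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Fix $g\in\cal G$ with $g\ge f$ and $c(g)<+\infty$. By \eqref{upper} we can define $\delta\ge0$ by
\[
\delta^2=c(g)^2-\bigl(2\mu(g)-\|\mu\|^2\bigr).
\]
Let $\nu\in\cal E_1^+$ and $t>0$. Applying \eqref{upper} to $g$ and $\mu+t\nu$, and expanding, we get
\[
2t\bigl(\nu(g)-\nu(G\mu)\bigr)\le\delta^2+t^2.
\]
Taking $t=\delta$ (or $t\to0$ if $\delta=0$) gives $\nu(g)-\nu(G\mu)\le\delta$. The restriction of $\nu$ to the Borel set $\{g>G\mu\}$ also belongs to $\cal E_1^+$, and therefore
\[
\nu\bigl((g-G\mu)^+\bigr)\le\delta\qquad\text{for all }\nu\in\cal E_1^+.
\]
Now let $h\in\cal H_0$, $h\le G\mu$. The function $(g-h)^+$ is l.s.c., and
\[
(f-G\mu)^+\le(g-h)^+\le(g-G\mu)^++(G\mu-h).
\]
Hence, by \eqref{cap} and \eqref{basic},
\[
c^*\bigl((f-G\mu)^+\bigr)\le\sup_{\nu\in\cal E_1^+}\nu\bigl((g-h)^+\bigr)\le\delta+c^*(G\mu-h).
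\]
By consistency the last term can be made arbitrarily small. So the left side of \eqref{ineq} is at most $\delta^2\le c(g)^2-(2\mu(f)-\|\mu\|^2)$. Take the infimum over $g$.
\end{proof}

\subsection{Capacitary measures for a function $f\in\cal H_0^*$.}
The next result is part of \cite[Theorem 2.3]{Fu5}, in the case of a consistent kernel. We deduce it from Lemma \ref{key}.

\begin{theorem}\label{gauss}
Let $G$ be consistent and $f\in\cal H_0^*$. There is a measure $\mu\in\cal E^+$, carried by $\{f>0\}$, such that
\begin{itemize}
\item[\rm(a)] $G\mu\ge f$ q.e.,
\item[\rm(b)] $G\mu=f$ $\mu$-a.e.,
\item[\rm(c)] $\mu(f)=\|\mu\|^2=c^*(f)^2$.
\end{itemize}
\end{theorem}

Such a $\mu$ is called a \textit{capacitary measure} for $f$.

\begin{proof}
We first find $\nu\in\cal E_1^+$ with $\nu(f)=c^*(f)$; by \eqref{basic} it suffices to obtain $\nu(f)\ge c^*(f)$. For $h\in\cal H_0$, the majorants $\phi\in\cal C_0^+$ of $h$ form a downward directed family, and $\nu(h)=\inf_\phi\nu(\phi)$. The compact sets $\{\nu\in\cal E_1^+:\nu(\phi)\ge c^*(h)\}$ decrease with $\phi$, and they are nonvoid because $\max_{\cal E_1^+}\nu(\phi)=c(\phi)\ge c^*(h)$. A common point $\nu$ satisfies $\nu(h)\ge c^*(h)$. For $f\in\cal H_0^*$, choose $h_n\in\cal H_0$ with $h_n\le f$ and $c^*(f-h_n)\to0$. By \eqref{basic}, the vaguely u.s.c.\ functions $\nu\mapsto\nu(h_n)$ converge uniformly on $\cal E_1^+$ to $\nu\mapsto\nu(f)$. The limit is therefore u.s.c.\ and attains a maximum. This maximum is at least $c^*(h_n)\ge c^*(f)-c^*(f-h_n)$ for each $n$, hence at least $c^*(f)$.

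With this $\nu$ put $\mu=c^*(f)\nu$. Then $\mu(f)=c^*(f)^2$, so the right side of \eqref{ineq} equals $\|\mu\|^2-c^*(f)^2\le0$. Both sides of \eqref{ineq} must vanish, which gives (a) and (c). Thus $G\mu\ge f$ $\mu$-a.e., and the two functions have the same finite integral, whence (b). Finally, by (b) the restriction $\mu_0$ of $\mu$ to $\{f=0\}$ has $\|\mu_0\|^2\le\mu_0(G\mu)=0$, so $\mu_0=0$.
\end{proof}

By (c) and \eqref{basic}, $c^*(f)=\max_{\cal E_1^+}\nu(f)$. So every $f\in\cal H_0^*$ is capacitable in the sense of \cite{Fu5}, and as in that paper we may write $c(f)$ for $c^*(f)$.

\section{Sweeping on a quasiclosed set}\label{sec3}

In this section $\omega$ is an arbitrary measure on $X$, of finite or infinite energy.

\subsection{Approximation of $1_AG\omega$ from below.}

\begin{definition}\label{dom}
The \textit{$\omega$-domination principle} is the requirement that every $\mu\in\cal E^+$ with $G\mu\le G\omega$ $\mu$-a.e.\ satisfy $G\mu\le G\omega$ at all points of $X$.
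\end{definition}

\begin{lemma}\label{approx}
Let $G$ be consistent and satisfy the $\omega$-domination principle. If $A$ is quasiclosed and $f:=1_AG\omega$ has $c^*(f)<+\infty$, then $f\in\cal H_0^*$.
\end{lemma}

\begin{proof}
Choose $g\in\cal G$ with $g\ge f$ and $c(g)<+\infty$. Since $G\omega$ is l.s.c., we may replace $g$ by $\min(g,G\omega)$, so that $f\le g\le G\omega$. Given $\eps>0$, use \eqref{cap} to find $\phi\in\cal C_0^+$ with $\phi\le g$ and $c(\phi)^2>c(g)^2-\eps^2$. Let $\mu$ be a capacitary measure for $\phi$. Then $G\mu=\phi\le G\omega$ $\mu$-a.e., and so
\[
G\mu\le G\omega\quad\text{everywhere}.
\]
Moreover $2\mu(g)-\|\mu\|^2\ge2\mu(\phi)-\|\mu\|^2=c(\phi)^2$, so Lemma \ref{key} applied to $g$ gives
\[
c^*\bigl((g-G\mu)^+\bigr)<\eps.
\]
By consistency there is $h\in\cal H_0$ with $h\le G\mu$ and $c^*(G\mu-h)<\eps$. Put $M=\max h$. By \eqref{qc} there is an open set $V$ with $A\setminus V$ closed and $Mc^*(V)<\eps$. The function $k=1_{A\setminus V}h$ belongs to $\cal H_0$, and $k\le f$ because $h\le G\omega$. Checking separately on $A\setminus V$, on $A\cap V$ and off $A$, we see that
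\begin{equation}\label{three}
f-k\le(g-G\mu)^++(G\mu-h)+M1_V.
\end{equation}
Hence $c^*(f-k)<3\eps$.
\end{proof}

\subsection{Sweeping of measures.}
Positive definiteness has played no part so far. It enters now, to identify the maximizing measures.

\begin{theorem}\label{main}
Let $G$ be a perfect kernel satisfying the $\omega$-domination principle, and let $A$ be a quasiclosed set with $c^*(1_AG\omega)<+\infty$. Then $1_AG\omega\in\cal H_0^*$, and
\begin{align}
c(1_AG\omega)^2&=\max_{\nu\in\cal E^+(A)}\Bigl(2\int G\omega\,d\nu-\|\nu\|^2\Bigr),\label{max1}\\
c(1_AG\omega)^2&=\max\Bigl\{\int G\omega\,d\nu:\ \nu\in\cal E^+(A),\ G\nu\le G\omega\ \text{$\nu$-a.e.}\Bigr\}.\label{max2}
\end{align}
Both maxima are attained at one and the same measure $\omega^A$, and at no other. This measure, the sweeping of $\omega$ on $A$, is the only member of $\cal E^+(A)$ such that
\begin{itemize}
\item[\rm(a$'$)] $G\omega^A=G\omega$ q.e.\ on $A$.
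\end{itemize}
Furthermore,
\begin{itemize}
\item[\rm(b$'$)] $G\omega^A\le G\omega$ everywhere on $X$,
\item[\rm(c)] $\int G\omega\,d\omega^A=\int G\omega^A\,d\omega=\|\omega^A\|^2=c(1_AG\omega)^2$,
\item[\rm(d)] $c(1_AG\omega)=\min\,\{\|\lambda\|:\ \lambda\in\cal E^+,\ G\lambda\ge G\omega\text{ q.e.\ on }A\}$.
\end{itemize}
\end{theorem}

\begin{proof}
By Lemma \ref{approx}, $f:=1_AG\omega\in\cal H_0^*$. Let $\mu$ be a capacitary measure for $f$; we show that $\omega^A:=\mu$ has the stated properties. By Theorem \ref{gauss}, $\mu\in\cal E^+(A)$ and
\begin{equation}\label{euler}
G\mu\ge G\omega\text{ \ q.e.\ on }A,\qquad G\mu=G\omega\text{ \ $\mu$-a.e.}
\end{equation}
The domination principle now gives (b$'$), and hence (a$'$). Assertion (c) follows from Theorem \ref{gauss}(c) and the symmetry of $G$.

For $\nu\in\cal E^+(A)$ we have $\nu(G\omega)\le\langle\mu,\nu\rangle<+\infty$ by \eqref{euler}, so
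\[
2\nu(G\omega)-\|\nu\|^2\le\|\mu\|^2-\|\mu-\nu\|^2,
\]
with equality for $\nu=\mu$. This proves \eqref{max1}, with $\mu$ as the only maximizer. If $\nu$ competes in \eqref{max2}, then $\|\nu\|^2\le\nu(G\omega)$, and therefore
\[
\nu(G\omega)\le2\nu(G\omega)-\|\nu\|^2\le\|\mu\|^2-\|\mu-\nu\|^2.
\]
Since $\mu$ competes and $\mu(G\omega)=\|\mu\|^2$, this proves \eqref{max2}, again with $\mu$ as the only maximizer.

If $\lambda$ competes in (d), then $\|\mu\|^2=\mu(G\omega)\le\langle\lambda,\mu\rangle\le\|\lambda\|\,\|\mu\|$. As $\mu$ itself competes, (d) follows.

Finally, a measure $\nu\in\cal E^+(A)$ which satisfies (a$'$) also satisfies \eqref{euler} in place of $\mu$. Then $\langle\mu,\nu\rangle\ge\nu(G\omega)=\|\nu\|^2$ and $\langle\mu,\nu\rangle\ge\mu(G\omega)=\|\mu\|^2$. Adding these gives $\|\mu-\nu\|^2\le0$, so $\nu=\mu$.
\end{proof}

\subsection{Equilibrium and pseudobalayage.}
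This subsection is not needed for Theorem \ref{main}. It shows how far the hypotheses can be varied.

\begin{remark}\label{equil}
Apart from the term $\int G\omega^A\,d\omega$ in (c), the argument uses nothing about $G\omega$ except that it belongs to $\cal G$. We may therefore replace $G\omega$ by any $u\in\cal G$ in Definition \ref{dom}, Lemma \ref{approx} and Theorem \ref{main}, omitting that term. For $u=1$ the hypothesis is the maximum principle, and the result is the equilibrium measure on a quasiclosed set of finite outer capacity \cite[Remark 4.14]{Fu5}.
\end{remark}

\begin{remark}\label{pseudo}
In two cases Lemma \ref{approx} holds without the domination principle. If $\omega\in\cal E^+$, take $g=G\omega$ and $\mu=\omega$ in its proof. If $G\omega$ is quasi u.s.c., that is, u.s.c.\ relative to the complements of open sets of arbitrarily small capacity, choose $V$ so that $G\omega$ is also u.s.c.\ relative to $X\setminus V$, and put $k=1_{A\setminus V}\min(h,G\omega)$. Then $k\in\cal H_0$, $k\le f$, and \eqref{three} still holds. In either case the proof of Theorem \ref{main} gives all its conclusions except (b$'$), with \eqref{euler} in place of (a$'$). This is the \textit{pseudobalayage} of \cite[Theorem 4.10]{Fu5}.
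\end{remark}

\begin{example}\label{ex}
Let $X$ consist of distinct points $p_0,p_1,\dots$ and $q_1,q_2,\dots$, where $p_n\to p_0$ and the $q_n$ form a discrete set which is open and closed. The set $A=\{p_n:n\ge0\}$ is compact and open. With orthonormal vectors $e_0,e_n,e_n'$ ($n\ge1$) in a real Hilbert space, put
\[
\Phi(p_0)=e_0,\qquad\Phi(p_n)=e_0+e_n/n,\qquad\Phi(q_n)=e_n+e_n',
\]
and let $G(x,y)$ be the inner product of $\Phi(x)$ and $\Phi(y)$. This kernel is nonnegative, finite and continuous, and $1\le G(x,x)\le2$. If $\nu\in\cal E^+-\cal E^+$ has masses $a_n$ at $p_n$ and $b_n$ at $q_n$, then
\[
\|\nu\|^2=\Bigl(\sum_{n\ge0}a_n\Bigr)^2+\sum_{n\ge1}\Bigl(\frac{a_n}n+b_n\Bigr)^2+\sum_{n\ge1}b_n^2,
\]
so $G$ is strictly positive definite. For $\lambda\in\cal E^+$, $G\lambda(x)$ is the inner product of $\Phi(x)$ with a fixed vector. Hence $G\lambda$ is finite and continuous, and $\sum_nG\lambda(q_n)^2<+\infty$. Since $\sum b_n^2\le1$ on $\cal E_1^+$, the product of $G\lambda$ with the indicator of $\{q_n:n>N\}$ has capacity at most $(\sum_{n>N}G\lambda(q_n)^2)^{1/2}$, which tends to $0$. So $G$ is perfect. The three extra assumptions of \cite{Fu5} hold too: $X$ is metrizable and countable at infinity, and a finite continuous kernel which is positive on the diagonal satisfies the continuity principle and has no points of strong undulation.

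Let $\omega$ have mass $n$ at $q_n$ and no mass on $A$. Then $G\omega(p_n)=1$ for $n\ge1$, $G\omega(p_0)=0$, and $c^*(1_AG\omega)\le c(1_A)\le1$. Every nonvoid set has upper capacity at least $2^{-1/2}$, so the discontinuous function $G\omega$ is not quasicontinuous. On $\cal E^+(A)$ the Gauss integral is
\[
2\sum_{n\ge1}a_n-\Bigl(\sum_{n\ge0}a_n\Bigr)^2-\sum_{n\ge1}\frac{a_n^2}{n^2}.
\]
It is always less than $1$, and it equals $1-n^{-2}$ at the unit mass at $p_n$, $n\ge1$. Thus it has no maximum.
\end{example}

Consequently \cite[Theorems 4.8 and 4.10]{Fu5}, as stated in the arXiv text, need a further hypothesis when $\supp\omega$ is not compact. The proof of the former takes the potential of the part of $\omega$ outside a compact set to be continuous in the interior of that set, and this fails here. The balayage theorem \cite[Theorem 4.12]{Fu5} is deduced from these two results, but it is true as stated, by Theorem \ref{main}.

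\subsection{Epilogue.}
The framework of this note is Fuglede's: the functional $c^*$, the class $\cal H_0^*$, and the treatment of balayage as the capacitary problem for $1_AG\omega$. The compactness argument in Theorem \ref{gauss} reproves a case of \cite[Theorem 6.3]{Fu4}. The variation $\mu+t\nu$ and the completion of the square are classical. Lemma \ref{key} is akin to Cartan's estimates of the distance between extremal measures by the difference of the extremal values, and the observation that consistency makes $(g-G\mu)^+$ capacitable occurs in \cite[Remark 3.5]{Fu5}. Approximation from inside, controlled by the domination principle, is used in \cite{Ca2,Z1,Z2}.

What appears to be new is the inequality \eqref{ineq} for upper capacity and its use in Lemma \ref{approx}. There the approximation from inside is applied to an l.s.c.\ majorant of $1_AG\omega$ lying below $G\omega$. The capacity of an l.s.c.\ function is by definition a supremum of integrals, so the estimates hold for upper capacity from the start. For this reason the proof needs no convergence theorem for potentials, no capacitability theorem for Borel sets, and no continuity of the kernel.

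\end{document}
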